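\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Singular Set in Singular Ambient Manifolds]{The Singular Set of Area-minimizing Hypersurfaces in Singular Ambient Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28A75, 49Q05, 53A10, 53C23}
\keywords{Area-minimizing hypersurface, singular ambient space, rectifiability, Bernstein theorem, nonnegative scalar curvature.}

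\begin{abstract}
Y.~Wang proved that an area-minimizing hypersurface $\Sigma^n$, in a space whose tangent cones have nonnegative scalar curvature and singularities of codimension at least 3, is smooth outside a set of Hausdorff dimension $n-3$. We remove the codimension hypothesis: outside a set of packing dimension at most $n-3$, $\Sigma$ is smooth or crosses an edge orthogonally. If there are no edges and the space approaches its tangent cones at a H\"older rate along its strata, we prove that the singular set is $(n-3)$-rectifiable with locally finite measure. The main tool is a Bernstein theorem in the product of a line and a 3-dimensional cone. Examples show that rectifiability and finiteness both fail without a rate.
\end{abstract}

\maketitle

\section{Introduction}

The singular set of an area-minimizing hypersurface $\Sigma^n$ in a smooth manifold is now well understood. By the work of Simons \cite{Simons} and Federer \cite{Federer}, it has dimension at most $n-7$ and is discrete when $n=7$. Simon \cite{Simon95} showed that it is countably $(n-7)$-rectifiable, and Naber and Valtorta \cite{NV} showed that its $\HH^{n-7}$ measure is locally finite.

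For singular ambient spaces, Wang \cite{Wang} introduced a class $\mathcal F_n$ of $(n+1)$-dimensional spaces whose tangent cones have nonnegative scalar curvature. The main theorem of \cite{Wang} gives the sharp bound $\dim_H\Sing\Sigma\le n-3$ under an extra condition, called (6a), that the tangent cones have singular sets of codimension at least 3. In this paper we answer two questions left by that theorem. What happens without (6a)? And is $\Sing\Sigma$ rectifiable with locally finite $\HH^{n-3}$ measure?

An elementary example shows what to expect. For any cone $Y$, the slice $\{0\}\times Y$ is calibrated in $\RR\times Y$, and it is singular wherever $Y$ is. Let $C_\theta$ be the flat 2-dimensional cone of angle $\theta<2\pi$. We call $\RR^{n-1}\times C_\theta$ an \emph{edge}. The slice $\{x_1=0\}$ of an edge has singularities of dimension $n-2$, so (6a) cannot simply be deleted. Our first result says that this is the only obstruction. It holds for all \emph{admissible} spaces (Definition \ref{admissible}), which include those of $\mathcal F_n$. As in the proofs of \cite{Wang}, hypersurfaces are boundaries $\Sigma=\partial E$. A \emph{tangent pair} is a simultaneous blow-up of the space and of $E$.

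\begin{theorem}\label{main1}
Let $M^{n+1}$ be admissible, $n\ge2$, and let $\Sigma=\partial E$ be area-minimizing in an open subset of $M$.
\begin{enumerate}
\item Outside a set of packing dimension at most $n-3$, every point of $\Sigma$ either is a smooth point or has a tangent pair isometric to $(\RR^{n-1}\times C_\theta,\{x_1<0\})$ with $\theta<2\pi$. In particular, if $M$ has no edges, then $\Sing\Sigma$ has packing dimension at most $n-3$.
\item Suppose that $M$ has no edges and $n\ge3$. Let $T$ be the set of singular points of $M$ at which all tangent cones split off $\RR^{n-2}$. Outside a set of packing dimension at most $n-4$, every point of $\Sigma\cap T$ has a tangent pair of the form $(\RR^{n-2}\times C(N),\{x_1<0\})$.
\end{enumerate}
\end{theorem}

Here $C(N)$ is the cone over $N$, and a set of negative dimension is empty. Since (6a) excludes edges and packing dimension dominates Hausdorff dimension, part (1) contains Wang's theorem.

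Our second result is the analogue of the theorems of Simon and Naber--Valtorta. It concerns \emph{H\"older stratified} spaces (Definition \ref{holder}). Roughly speaking, these have singular strata $S_{n-4}\subseteq S_{n-3}\subseteq S_{n-2}=\Sing M$, and along the two largest strata they are $C^{1,\alpha}$ perturbations of their tangent cones.

\begin{theorem}\label{main2}
Let $M^{n+1}$ be H\"older stratified, $n\ge3$, and let $\Sigma=\partial E$ be area-minimizing in an open subset of $M$. Then $\Sing\Sigma$ is countably $(n-3)$-rectifiable and has locally finite $\HH^{n-3}$ measure. In particular, it is locally finite when $n=3$. More precisely,
$$\Sing\Sigma=G\cup\big(\Sigma\cap (S_{n-3}\setminus S_{n-4})\big)\cup Z,$$
where $G\subseteq S_{n-2}\setminus S_{n-3}$ is an embedded $C^{1,\beta}$ manifold of dimension $n-3$ for some $\beta>0$, the tangent pair is unique at each point of $G$, and $\dim_HZ\le n-4$.
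\end{theorem}

Theorem \ref{main1}(2) and Theorem \ref{main2} rest on the following Bernstein theorem.

\begin{theorem}\label{main3}
Let $N$ be a closed connected smooth surface with Gauss curvature $K\ge1$, not isometric to the unit sphere. Then every nonempty area-minimizing boundary in $\RR\times C(N)$ is a slice $\{t_0\}\times C(N)$.
\end{theorem}

Most related work assumes a Ricci bound or a polyhedral structure. In noncollapsed RCD spaces without boundary and in Ricci limit spaces, the sharp bound for $\Sing\Sigma$ is $n-2$ (see \cite{MS}, \cite{Ding}, \cite{FMS}, and \cite{CF} for two-sided bounds). Morgan \cite{Morgan05} proved that minimizing surfaces in 3-dimensional polytopes avoid the vertices and cross the edges orthogonally. Leonardi and Vianello \cite{LV} proved that they avoid the vertices of convex domains in $\RR^3$. Theorem \ref{main1}(1) is a counterpart of these results for curved cones in every dimension. Edelen and Li \cite{EL} proved an Allard-type theorem near slices of polyhedral domains, and Proposition \ref{epsreg} plays the same role here.

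One would like to have Theorem \ref{main2} under the hypotheses of Wang's theorem alone. That statement is false.

\begin{example}\label{main4}
There are spaces $M\in\mathcal F_n$ satisfying (6a) and minimizing boundaries $\Sigma$ in them with the following properties.
\begin{enumerate}
\item For each $n\ge3$: $\Sing M$ is a union of three $(n-2)$-dimensional half-planes, but $\HH^{n-3}$ is not locally finite on $\Sing\Sigma$. For $n=3$, the singular set is not discrete.
\item For each $n\ge4$: $\Sing\Sigma$ is not countably $(n-3)$-rectifiable.
\end{enumerate}
\end{example}

\begin{remark}
The number $n-3$ in Theorems \ref{main1} and \ref{main2} is optimal, as shown by slices or by Morgan's cones \cite{Morgan02}. We do not know whether $n-4$ is optimal in Theorem \ref{main1}(2), and we prove no measure bound when edges are present.
\end{remark}

Let us describe the proofs. In Section 3 we classify 2-dimensional minimizing cones when the ambient cross section may have conical points. Section 4 treats 3-dimensional cones in $\RR\times C(N)$. Simons' identity is of little use there, since it involves derivatives of $K$. We use instead the Jacobi field given by translation, and show by an isoperimetric inequality that it cannot change sign. In Section 5 we combine these results with dimension reduction, a decay estimate and two covering arguments. The examples are built in Section 6.

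\section{Preliminaries}

All balls are Euclidean balls of a fixed $\RR^L$, and $\eta_{x,\lambda}(y)=(y-x)/\lambda$. We write $\dim_P$ for packing dimension. Recall that a countable union of sets of upper Minkowski dimension at most $s$ has $\dim_P\le s$.

\subsection{Admissible Spaces}
A \emph{manifold with singularities} of dimension $n+1$ is a closed set $M\subseteq\RR^L$ with three properties. The set $\Reg M$ of points near which $M$ is a smooth $(n+1)$-dimensional submanifold is dense in $M$. The set $\Sing M=M\setminus\Reg M$ is $\HH^n$-null. The measure $\mu=\HH^{n+1}\llcorner M$ satisfies $\mu(B_r(x))\le\Theta r^{n+1}$ for some $\Theta$ and all balls.

We write $M_j\to M$ if $\Theta$ is uniform and if, on each compact subset of $\RR^L\setminus\Sing M$, the $M_j$ are eventually regular and converge to $M$ in $C^1$ with multiplicity one. A \emph{cone} is a manifold with singularities invariant under dilations. Its \emph{spine} is the subspace of translations that preserve it. Limits of $\eta_{p,\lambda_j}M$ with $p\in M$ and $\lambda_j\to0$ are \emph{tangent cones}. Taking such limits one or more times gives the \emph{iterated tangent cones}.

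\begin{definition}\label{admissible}
A manifold with singularities $M^{n+1}$ is \emph{admissible} if:
\begin{enumerate}
\item $\mu$ is doubling and $M$ supports a $(1,1)$-Poincar\'e inequality.
\item Every blow-up sequence at a point of $M$, or of an iterated tangent cone, subconverges to a cone with connected regular part.
\item If $\RR^{n-1}\times Y$ is an iterated tangent cone, then $Y$ is a plane or has angle less than $2\pi$.
\item If $\RR^{n-2}\times C(N)$ is an iterated tangent cone, then $\Scal\ge0$ on its regular part, that is, $K\ge1$ on $\Reg N$. If moreover $N$ is smooth and isometric to the unit sphere, then $C(N)$ is a linear subspace.
\end{enumerate}
We say that $M$ \emph{has no edges} if $Y$ is always a plane in (3).
\end{definition}

\begin{remark}
The spaces of \cite[Definition 2.1]{Wang} are admissible, under two conventions which the proofs in \cite{Wang} also use. The conditions on tangent cones, including (6a), apply to iterated tangent cones. A cone isometric to $\RR^3$ is regular, which is the last clause of (4). We do not need orientability, or either of the conditions (6a) and (6b) of \cite{Wang}.
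\end{remark}

For Theorem \ref{main2} we fix two families of model cones. The family $\mathcal X_{n-2}$ consists of cones $V\times C(N)$, with $\dim V=n-2$ and $N$ as in Theorem \ref{main3}. It is assumed compact under convergence of $V$ and smooth convergence of $N$. The family $\mathcal X_{n-3}$ consists of admissible cones without edges whose spine has dimension $n-3$. It is assumed sequentially compact for the convergence defined above.

\begin{definition}\label{holder}
An admissible space $M$ without edges is \emph{H\"older stratified} if there are such families, constants $\alpha,c\in(0,\frac12]$, and closed sets $S_{n-4}\subseteq S_{n-3}\subseteq S_{n-2}=\Sing M$ as follows.
\begin{enumerate}
\item Bounded subsets of $S_{n-4}$ have upper Minkowski dimension at most $n-4$.
\item Let $d\in\{n-3,n-2\}$, $p\in S_d\setminus S_{d-1}$ and $R_p=c\min\{1,\dist(p,S_{d-1})\}$. There are $X_p\in\mathcal X_d$, with spine $V_p$, and a map $\Phi_p:X_p\cap B_{R_p}\to M$ with $\Phi_p(0)=p$ and
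\begin{equation}\label{chart}
\operatorname{Lip}\big((\Phi_p-\mathrm{id})|_{B_\rho}\big)\le\tfrac12(\rho/R_p)^\alpha,\qquad 0<\rho\le R_p.
\end{equation}
The image of $\Phi_p$ contains $M\cap B_{R_p/2}(p)$. The preimages of $S_d$ and $\Sing M$ are $V_p\cap B_{R_p}$ and $\Sing X_p\cap B_{R_p}$.
\end{enumerate}
\end{definition}

The cone $X_p$ may vary along a stratum. No charts are required at points of $S_{n-4}$.

\subsection{Minimizing Boundaries}
For $E\subseteq M$, let $P(E,W)$ be the Riemannian perimeter of $E$ in $W\cap\Reg M$. Since $\HH^n(\Sing M)=0$, there are cut-off functions vanishing near $\Sing M$ with gradients small in $L^1$. Hence $P$ agrees with the perimeter of the metric measure space $M$, and with the mass of the boundary current when $M$ is oriented.

A set $E$ of locally finite perimeter is \emph{$\varepsilon$-minimizing} in an open set $U$ if
$$P(E,W)\le(1+\varepsilon)P(F,W)\quad\text{whenever } E\triangle F\Subset W\Subset U,\ W\text{ open}.$$
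It is \emph{minimizing} if $\varepsilon=0$. Write $\overline E$ for the support of $\mu\llcorner E$, and put $\Sigma=\partial E=U\cap\overline E\cap\overline{M\setminus E}$. A \emph{smooth point} is a point of $\Sigma\cap\Reg M$ near which $\Sigma$ is a smooth hypersurface. All other points of $\Sigma$ form $\Sing\Sigma$.

Let $\varepsilon\le1$, $B_{2r}(x)\subseteq U$ and $r<\operatorname{diam}(M)/3$. Under Definition \ref{admissible}(1), \cite[Theorem 4.2 and its proof]{KKLS} gives $\gamma_0>0$, depending only on the doubling and Poincar\'e constants, such that
\begin{equation}\label{density}
\mu(F\cap B_r(x))\ge\gamma_0\,\mu(B_r(x))\qquad\text{if } F\in\{E,M\setminus E\}\text{ and }x\in\overline F.
\end{equation}
Comparison with $E\setminus B_s(x)$, for $s\in(r,2r)$ chosen by the coarea formula, gives
\begin{equation}\label{upper}
P(E,B_r(x))\le Cr^n.
\end{equation}

\subsection{Compactness and Tangent Pairs}
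We need a slight extension of \cite[Lemma 2.5]{Wang}.

\begin{lemma}\label{cpt}
Let $M_j\to M$. Let $E_j\subseteq M_j$ be $\varepsilon_j$-minimizing in $U$ with $\varepsilon_j\to0$, and suppose that \eqref{density} holds uniformly. Then a subsequence converges in measure to a set $E$ which is minimizing in $U$ and satisfies \eqref{density}. The perimeter measures converge weakly. The sets $\overline{E_j}$ and $\overline{M_j\setminus E_j}$ converge to $\overline E$ and $\overline{M\setminus E}$ locally in Hausdorff distance.
\end{lemma}

\begin{proof}
Identify $M_j$ with $M$ over an exhaustion of $\Reg M$ by compact sets. By \eqref{upper}, a subsequence of $E_j$ converges in $L^1_{loc}(U\cap\Reg M)$. No volume concentrates on $\Sing M$, because $\Theta$ is uniform. Thus \eqref{density} passes to every limit of points of $\overline{E_j}$ or of $\overline{M_j\setminus E_j}$. This gives the Hausdorff convergence and \eqref{density} for $E$.

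Let $E\triangle F\Subset W\Subset U$. By the coarea formula we may shrink $W$ and pass to a subsequence so that $\partial W$ carries no perimeter and the traces of $E_j$ on $\partial W\cap\Reg M$ converge in $L^1_{loc}$ to that of $E$. Cover $\overline W\cap\Sing M$ by finitely many balls whose radii satisfy $\sum r_i^n<\delta$. Enlarging each radius by a factor less than 2, we obtain a union $O_j$ with $\HH^n(M_j\cap\partial O_j)\le C\delta$. Compare $E_j$ with the set which misses $O_j$, equals $F$ in $W\setminus O_j$, and equals $E_j$ elsewhere. We get
$$\limsup_jP(E_j,W)\le P(F,W)+C\delta.$$
Let $\delta\to0$. Lower semicontinuity shows that $E$ is minimizing. The choice $F=E$ gives the convergence of the perimeter measures.
\end{proof}

A \emph{tangent pair} at $p\in\partial E$ is a limit $(X,F)$ of $\eta_{p,\lambda_j}(M,E)$ with $\lambda_j\to0$. By the lemma, $F$ is minimizing, satisfies \eqref{density}, and has $0\in\partial F$. So the construction can be iterated. The pair is \emph{conical} if $F$ is invariant under dilations.

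The following facts hold for a minimizer $F$ in a cone $X$ with spine $V$. Their classical proofs \cite[\S\S17, 35]{Simon83} use only slicing and radial deformations, which preserve $X$; see also \cite[Section 4]{Wang}.
\begin{enumerate}
\item[(F1)] For $q\in V$, the ratio $r^{-n}P(F,B_r(q))$ is nondecreasing. It is constant only if $F$ is a cone with vertex $q$. Hence tangent pairs at $q$, and blow-downs, are conical.
\item[(F2)] Tangent cones of $X$ at $q$ are invariant under $V+\RR q$. Tangent pairs inherit the translation invariance of $(X,F)$. If $F$ is conical, tangent pairs at $q$ are also invariant under $\RR q$.
\item[(F3)] A set $\RR\times E'$ is minimizing in a product $\RR\times M'$ if and only if $E'$ is minimizing in $M'$. Here $M'$ need not be a cone.
\end{enumerate}
By (F1) and a diagonal argument, every point of $\Sigma$ has a conical tangent pair.

\section{The Dimension Two Case}

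For smooth $N$, the next theorem is due to Wang \cite[Theorem 3.2]{Wang}. We follow the idea, used there, of building a competitor from the distance to the cross section of $\partial E$. A logarithmic cut-off replaces the catenoid and the isoperimetric inequality, which lets us allow conical points and identify the equality case. Compare the splitting theorems in \cite{CM}.

\begin{theorem}\label{two}
Let $\RR^{n-2}\times(C(N),E)$ be a conical iterated tangent pair of a minimizer in an admissible space. Then $(C(N),E)$ is isometric to $(\RR\times C_\theta,\{x_1<0\})$ with $\theta\le2\pi$. Either $\theta<2\pi$ and $N$ has two singular points, or $C(N)$ is a linear subspace.
\end{theorem}

\begin{proof}
We first examine a singular point $q$ of $N$. By (F2) and Definition \ref{admissible}, every blow-up of $N$ at $q$ is a cone $C_\theta$ with $\theta<2\pi$, and the convergence is $C^1$ away from the vertex. So $N$ has finitely many singular points. Small annuli of radius $\rho$ about $q$ are connected with intrinsic diameter $O(\rho)$, so $N$ is compact in its length metric.

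No shortest path has $q$ as an interior point. Indeed, it would need length $2\rho$ to enter and leave $B_\rho(q)$. Along a sequence $\rho\to0$, however, any two points of $N\cap\partial B_\rho(q)$ are joined by a path of length at most $(2\sin(\theta/4)+o(1))\rho$.

Also $q\notin\partial E$. Otherwise (F1)--(F3) give a nontrivial minimizing union of sectors in some $C_\theta$. One sector of this set or of its complement has angle less than $\pi$, and cutting it by a chord reduces length.

Thus $\gamma=N\cap\partial E$ is a finite union of disjoint closed geodesics in $\Reg N$. It is nonempty because $\Reg N$ is connected. Let $\ell$ be its length, and let $t$ be the distance from $\gamma$ on $\Omega=E\cap N$. For $s\in\gamma$, let $c(s)$ be the supremum of the times up to which the normal geodesic into $\Omega$ stays in $\Reg N$ and minimizes the distance to $\gamma$. Since shortest paths avoid singular points, $\{(s,t):0<t<c(s)\}$ parametrizes $\Omega$ up to a null set. The metric there is $dt^2+J^2ds^2$, where
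$$J_{tt}+KJ=0,\qquad J(s,0)=1,\qquad J_t(s,0)=0.$$
Sturm comparison gives $c\le\pi/2$ and $J\le\cos t$. Put $J=0$ for $t\ge c(s)$. In the coordinates $\rho=r\cos t$ and $z=r\sin t$, the metric of $E=C(\Omega)$ is
$$d\rho^2+dz^2+r^2J^2ds^2,\qquad rJ\le\rho.$$

For an integer $R>1$, let $\phi(\rho)$ equal $1$ on $[0,R]$, $2-\log\rho/\log R$ on $[R,R^2]$, and $0$ afterwards. Remove the bounded set $\{z<\lambda\phi(\rho)\}$ from $E$. By the coarea inequality we can fix $\lambda\in(1,2)$ so that, for all $R$, the new boundary meets the unparametrized set in an $\HH^2$-null set. Minimality gives
$$\int_\gamma\int_0^{R^2}\rho\,d\rho\,ds\le\int_\gamma\int_0^{R^2}rJ\sqrt{1+\lambda^2\phi'^2}\,d\rho\,ds,$$
where $rJ$ is evaluated at $z=\lambda\phi(\rho)$. Therefore
$$\int_\gamma\int_0^R(\rho-rJ)\big|_{z=\lambda}\,d\rho\,ds\le2\ell\int_R^{R^2}\rho\,\phi'^2\,d\rho=\frac{2\ell}{\log R}.$$
Letting $R\to\infty$, we find $J=\cos t$ almost everywhere on $\gamma\times(0,\pi/2)$. So $c=\pi/2$ almost everywhere. It then holds everywhere, since limits of shortest paths are shortest paths.

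The same argument applies to the complement of $E$. Hence $N$ is, apart from finitely many points, $\gamma\times(-\frac\pi2,\frac\pi2)$ with the metric $dt^2+\cos^2t\,ds^2$. As $\Reg N$ is connected, so is $\gamma$. This gives the isometry, with $\theta=\ell$. A regular pole has $\ell=2\pi$. A singular pole has $\ell<2\pi$, since no shortest path passes through it. If both poles are regular, Definition \ref{admissible}(4) applies.
\end{proof}

\section{The Dimension Three Case}

Let $N$ be as in Theorem \ref{main3}, let $X=\RR\times C(N)$, and let $t$ be the coordinate on $\RR$. By Nash's theorem, $N$ embeds isometrically in a unit sphere. Then $X$ is admissible, since it is bi-Lipschitz to $\RR^4$ or to $\RR\times(\RR^3/\pm1)$. In this section we prove Theorem \ref{main3} for cones.

\begin{theorem}\label{three}
If $E\subseteq X$ is a minimizing cone with $0\in\partial E$, then $E=\{t<0\}$ or $E=\{t>0\}$.
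\end{theorem}

\begin{proof}
The boundary $\partial E$ meets the axis of $X$ only at the origin. Otherwise (F2) gives a conical tangent pair $\RR\times(C(N),E')$, contrary to Theorem \ref{two}. By classical regularity, the cross section of $\partial E$ is a nonempty closed smooth minimal surface in the regular part of the cross section of $X$. Let $\Gamma$ be a component, with unit normal $\nu$ and second fundamental form $A$, and put
$$Q=|A|^2+\operatorname{Ric}_X(\nu,\nu).$$
Since $X$ has nonnegative sectional curvature, the Gauss equation gives
\begin{equation}\label{gauss}
Q\ge|A|^2\ge0,\qquad K_\Gamma\ge1-\tfrac12Q.
\end{equation}
Apply the stability inequality to products $h(r)\varphi$. The infimum of $\int r^2h'^2dr/\int h^2dr$ over $C_c^\infty(0,\infty)$ is $\frac14$, so
\begin{equation}\label{stab}
\int_\Gamma Q\varphi^2\le\int_\Gamma|\nabla\varphi|^2+\frac14\int_\Gamma\varphi^2\qquad\text{for all Lipschitz }\varphi.
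\end{equation}
The function $u=\langle\nu,\partial_t\rangle$ is a Jacobi field, homogeneous of degree zero. Thus $\Delta u+Qu=0$ on $\Gamma$. We use the following lemma, proved below.

\begin{lemma}\label{sign}
Let $\Gamma$ be a closed connected surface and let $Q\ge0$ be smooth. If $K_\Gamma\ge1-Q/2$ and \eqref{stab} holds, then no solution of $\Delta u+Qu=0$ changes sign.
\end{lemma}

Since $\int_\Gamma Qu=0$, the lemma gives $Qu=0$. So $u$ is harmonic, hence constant. If $u=0$, the cone over $\Gamma$ contains a line parallel to the axis. Then $\Gamma$ accumulates at the axis, which is impossible. Hence $u\ne0$, $Q=0$ and $A=0$. On $\Gamma$ we now have
$$\nabla^2t=-t\,g_\Gamma,\qquad|\nabla t|^2+t^2=1-u^2.$$

Suppose $u^2<1$. By Obata's theorem \cite{Obata}, $\Gamma$ is the unit sphere. So $C(\Gamma)=\RR^3$, and $t$ is a linear function on it. As $u\neq0$, the projection $C(\Gamma)\to C(N)$ is a local diffeomorphism off the vertex. It pulls the metric back to the flat metric $g_{\RR^3}-dt^2$, so $K\equiv1$ on $N$. The covering $\Gamma\to N$ has only one sheet, because $\Gamma$ is embedded in the product of $N$ and an interval, which orders the sheets. Thus $N$ is the unit sphere, a contradiction.

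Therefore $u^2=1$ and $t=0$ on $\Gamma$. This holds for every component, and the theorem follows.
\end{proof}

We turn to the lemma. Its proof starts from Almgren's use of the Gauss--Bonnet theorem \cite{Almgren}, and estimates level sets in the manner of Talenti \cite{Talenti}.

\begin{proof}[Proof of Lemma \ref{sign}]
Let $a$ be the area of $\Gamma$. Taking $\varphi=1$ gives $\int Q\le a/4$, so
\begin{equation}\label{deficit}
\int_\Gamma(1-K_\Gamma)_+\le a/8.
\end{equation}
In particular $\int K_\Gamma>0$. Inequality \eqref{stab} bounds the first eigenvalue of $-\Delta-Q$, which is unchanged under finite coverings. So we may assume that $\Gamma$ is a sphere.

We claim that a smooth domain of area $v$ and boundary length $\ell$ satisfies
\begin{equation}\label{iso}
\ell^2\ge\tfrac34\,v(a-v).
\end{equation}
For a disk $D$, Alexandrov's inequality (see \cite[\S2.2]{BZ}, or \cite[Theorem 1]{Topping} for a stronger form) states that
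$$\frac{\ell^2}{|D|}\ge4\pi-2\int_D(K_\Gamma-1)_+-|D|.$$
Add this to the same inequality for the complementary disk. By Gauss--Bonnet and \eqref{deficit},
$$\frac{a\,\ell^2}{v(a-v)}\ge8\pi-2\int_\Gamma(K_\Gamma-1)_+-a=a-2\int_\Gamma(1-K_\Gamma)_+\ge\frac{3a}4.$$
A general domain is, up to complement, the symmetric difference of disks bounded by its boundary circles. The function $I(v)=\sqrt{v(a-v)}$ is a concave increasing function of $\min\{v,a-v\}$, so $I(|D\triangle D'|)\le I(|D|)+I(|D'|)$. This proves \eqref{iso}.

Suppose $u$ changes sign. We may assume $|\{u>0\}|\le a/2$. Since $\int Qu_+^2=\int|\nabla u_+|^2>0$, we may also normalize $\int Qu_+=3a/4$. Put $y(s)=|\{u>s\}|/a$. At a regular value $s\in(0,\max u)$,
$$\int_{\{u=s\}}|\nabla u|=\int_{\{u>s\}}Qu\le\frac{3a}4.$$
The coarea formula, the Cauchy--Schwarz inequality and \eqref{iso} give
$$-a\,y'=\int_{\{u=s\}}\frac1{|\nabla u|}\ge\frac4{3a}\,\HH^1(\{u=s\})^2\ge a\,y(1-y).$$
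Since $y$ is nonincreasing and $y(0)\le\frac12$, it follows that $y(s)\le(1+e^s)^{-1}$. Hence
$$\int_\Gamma u_+\le a\int_0^\infty\frac{ds}{1+e^s}=a\log2,\qquad\int_\Gamma u_+^2\le a\int_0^\infty\frac{2s\,ds}{1+e^s}=\frac{\pi^2a}6.$$
Finally take $\varphi=1+u_+$ in \eqref{stab}. The terms $\int Qu_+^2$ and $\int|\nabla u_+|^2$ cancel, and we obtain
$$\frac{3a}2=2\int_\Gamma Qu_+\le\frac a4\Big(1+2\log2+\frac{\pi^2}6\Big)<\frac{5a}4.$$
This contradiction proves the lemma.
\end{proof}

\section{Regularity Results}

\subsection{Dimension Estimates}
Let $\Sigma^{(k)}$ be the set of points of $\Sigma$ which have no conical tangent pair invariant under a $(k+1)$-dimensional subspace. We saw in Section 2 that $\Sigma^{(-1)}=\emptyset$. The second half of the next proof is Federer's argument, in the form used in \cite{FMS} and \cite{Wang}.

\begin{lemma}\label{strat}
For $k\ge0$ we have $\dim_P\Sigma^{(k)}\le k$.
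\end{lemma}

\begin{proof}
Identify a pair $\mathcal P=(M,E)$ with the measures $(\mu,\mu\llcorner E)$. Weak convergence of pairs of measures with growth bound $\Theta$ is given by a compact metric $\mathbf d$. Let $\mathcal K$ be the closed set of those pairs of measures which are invariant under rescaling and under some $(k+1)$-dimensional subspace. Define the relatively closed set
$$A_\varepsilon(\mathcal P)=\{x\in\partial E:\mathbf d(\eta_{x,\lambda}\mathcal P,\mathcal K)\ge\varepsilon\text{ for all }\lambda\le\varepsilon\}.$$
By Lemma \ref{cpt}, $\Sigma^{(k)}\subseteq\bigcup_iA_{1/i}(\mathcal P)$. Fix $\varepsilon$, drop it from the notation, and fix $s>k$. If $\eta_{p,\lambda_j}\mathcal P\to\mathcal P'$, then limits of points of $\eta_{p,\lambda_j}A(\mathcal P)$ belong to $A(\mathcal P')$.

Assume for now that $\HH^s(A(\mathcal P'))=0$ for every iterated tangent pair $\mathcal P'$. Then each $p\in A(\mathcal P)$ has a number $\tau>0$ with the following property. For every $\lambda\le\tau$, the set $A(\mathcal P)\cap B_\lambda(p)$ is covered by finitely many balls with radii
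$$r_i\ge\tau\lambda,\qquad\sum(2r_i)^s\le\lambda^s/2.$$
Indeed, otherwise there are failing scales $\lambda_j\le\tau_j\to0$. They subconverge to a tangent pair $\mathcal P'$, and a suitable finite cover of the compact null set $A(\mathcal P')\cap\overline{B_1}$ works for large $j$.

Let $A^\tau$ be the set of points with this property for a given $\tau$. Start from a ball of radius $\tau$ centered on $A^\tau$. Apply the covering repeatedly, each time doubling the radii and recentering on $A^\tau$, and stop at balls of radius at most $\delta$. The final radii lie in $[\tau\delta,\delta]$, and the sum of their $s$-th powers is at most $\tau^s$. So there are at most $\delta^{-s}$ final balls. Hence $\dim_PA(\mathcal P)\le s$, and the lemma follows.

It remains to justify the assumption. If it fails, choose an iterated tangent pair $(X,F)$ with $\HH^s(A(X,F))>0$ which maximizes $\dim V+\dim W$. Here $V$ is the spine of $X$, and $W\subseteq V$ is the largest subspace preserving $F$. At $\HH^s$-almost every $q\in A(X,F)$, this set has positive upper density for the content $\HH^s_\infty$ \cite[Proposition 11.3]{Giusti}. The content is upper semicontinuous under Hausdorff convergence of compact sets. So at such a point $q$, some tangent pair $\mathcal P'$ has $\HH^s(A(\mathcal P'))>0$.

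By (F2) and maximality, $q\in V$, and $\mathcal P'$ is conical by (F1). We may therefore assume that $F$ was conical. Then (F2) and maximality show that almost every $q\in A(X,F)$ lies in $W$. Hence $\dim W>k$, and $\eta_{q,\lambda}(X,F)\in\mathcal K$ for these $q$. This contradicts $q\in A(X,F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
A point $p\in\Sigma\setminus\Sigma^{(n-3)}$ has a tangent pair to which Theorem \ref{two} applies. If $\theta<2\pi$, we are in the second alternative of (1), and a further blow-up shows that $M$ has an edge. Otherwise the tangent pair is a half-space in a linear subspace. Then $p\in\Reg M$, and $p$ is a smooth point by De Giorgi's theorem.

For (2), let $p\in(\Sigma\cap T)\setminus\Sigma^{(n-4)}$. Some conical tangent pair at $p$ has the form $\RR^{n-3}\times(\RR\times C(N),E')$. The surface $N$ is smooth because $M$ has no edges. It is not the unit sphere because $p\in\Sing M$. So Theorem \ref{three} applies. In both parts, Lemma \ref{strat} bounds the exceptional set.
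\end{proof}

\subsection{Decay of Flatness}
From now on $M$ is H\"older stratified. We write
$$m=n-3,\qquad T=S_{n-2}\setminus S_{n-3},\qquad T'=S_{n-3}\setminus S_{n-4}.$$
This $T$ is contained in the set so named in Theorem \ref{main1}. We work near a compact subset of the open set $U$ where $E$ is minimizing, and decrease $c$ so that $B_{4R_p}(p)\subseteq U$ for the points considered.

By \eqref{chart}, the set $\Phi_p^{-1}(E)$ is $C(\rho/R_p)^\alpha$-minimizing in $X_p\cap B_\rho$ for $\rho\le R_p/3$, and it satisfies \eqref{density} uniformly. For $p\in T$, the set $T$ is within Hausdorff distance $C\rho(\rho/R_p)^\alpha$ of $p+V_p$ in $B_\rho(p)$. It follows that $V_p$ and $V_q$ differ by at most $C(|p-q|/R_p)^\alpha$ for nearby $q\in T$, and that $T$ is locally a $C^{1,\alpha}$ graph over $V_p$. The same holds for $T'$.

For a unit vector $e$, we call $E$ \emph{$(\sigma,e)$-flat} in $B_\rho(p)$ if, in this ball and up to null sets,
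$$\{(x-p)\cdot e<-\sigma\rho\}\subseteq E\subseteq\{(x-p)\cdot e<\sigma\rho\}.$$
If this holds for two distinct vectors $e,e'\in V_p$, then testing near $\Phi_p\big(\frac\rho2\frac{e-e'}{|e-e'|}\big)$ gives
\begin{equation}\label{tilt}
|e-e'|\le C\big(\sigma+(\rho/R_p)^\alpha\big).
\end{equation}
We follow De Giorgi's method of harmonic approximation, beginning with the linear estimate.

\begin{lemma}\label{harm}
There are $\kappa>1$ and $C$ with the following property. Let $V\times C(N)\in\mathcal X_{n-2}$ and $Y=\RR^m\times C(N)$. If $u$ is harmonic on $B_{1/2}\cap\Reg Y$ and $|u|\le2$, then there are $a\in\RR^m$ and $b\in\RR$ with
$$\int_{Y\cap B_\rho}|u-b-a\cdot x|\le C\rho^{n+\kappa},\qquad\rho\le1/8.$$
\end{lemma}

\begin{proof}
By the Lichnerowicz--Obata theorem \cite{Obata}, the first nonzero eigenvalue $\lambda_1$ of $N$ exceeds 2. By compactness of the family, there is $\kappa\in(1,2)$ for which $\lambda_1-\kappa(\kappa+1)$ has a uniform positive lower bound.

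Let $u_0(x,r)$ be the mean of $u$ over $N$, and let $w(x,r)$ be the root mean square of $u-u_0$ over $N$. Regard both as functions on $\RR^m\times\RR^3$, radial in the second variable. Then $u_0$ is bounded and harmonic off $\{r=0\}$, so it extends harmonically. By symmetry, $u_0=b+a\cdot x+O(|x|^2+r^2)$.

Where $w>0$ we have $\Delta w\ge\lambda_1r^{-2}w$. For $|x_0|\le\frac18$ and $\delta>0$, put
$$\psi=C_1r^\kappa+64|x-x_0|^2+\delta/r.$$
For a large uniform $C_1$, we have $\Delta\psi\le\lambda_1r^{-2}\psi$ in $B_{1/4}((x_0,0))\setminus\{r=0\}$. Also $\psi\ge w$ on the boundary of this ball and near $r=0$. The maximum principle gives $w\le\psi$. Letting $\delta\to0$, we get $w(x_0,r)\le C_1r^\kappa$.
\end{proof}

\begin{lemma}\label{decay}
There are $\sigma_0>0$ and $\tau>0$, independent of $E$ and with $\tau^\alpha\le2^{-4n-4}$, such that the following holds. Let $p\in\Sigma\cap T$, $\sigma\le\sigma_0$ and $(\rho/R_p)^\alpha\le\sigma^{4n+4}$. If $E$ is $(\sigma,e)$-flat in $B_\rho(p)$ with $e\in V_p$, then it is $(\sigma/2,e')$-flat in $B_{\tau\rho}(p)$ for some $e'\in V_p$.
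\end{lemma}

\begin{proof}
Fix a small $\tau$, to be specified, and suppose there are counterexamples with $\sigma_j\to0$. Pull them back by the charts and rescale by $\rho_j^{-1}$. After rotations and passing to a subsequence, we get sets $E_j\subseteq X_j=V\times C(N_j)$, with $V$ and $e$ fixed and $N_j\to N$ smoothly. Put $H_j=\sigma_j^{2n+2}$. Then $E_j$ is $CH_j^2$-minimizing in $B_1$, and the rescaled charts move points of $B_1$ by at most $H_j^2$.

The sets $E_j$ need not have bounded mean curvature, so we replace them by penalized minimizers, a device familiar from \cite{CL}. Let $F_j$ minimize
$$P(F,B_{3/4})+H_j\,\mu(F\triangle E_j)$$
among sets equal to $E_j$ outside $B_{2/3}$. Comparing $E_j$ and $F_j$ with each other gives $\mu(E_j\triangle F_j)\le CH_j$. For competitors $F$ in $W\Subset B_{2/3}$ we have
$$P(F_j,W)\le P(F,W)+H_j\,\mu(F\triangle F_j).$$
Thus $\partial F_j$ has generalized mean curvature at most $H_j$ in $X_j$. By the isoperimetric inequality, $F_j$ is also $CH_j$-minimizing, so it satisfies \eqref{density}. Since $H_j^{1/(n+1)}=\sigma_j^2$, we conclude:
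\begin{equation}\label{close}
\begin{gathered}
\text{in $B_{1/2}$, the sets $\overline{E_j}$ and $\overline{F_j}$ lie within $C\sigma_j^2$ of each other,}\\
\text{and the same holds for their complements.}
\end{gathered}
\end{equation}
In particular $|x\cdot e|\le2\sigma_j$ on $\partial F_j\cap B_{1/2}$.

By Lemma \ref{cpt}, $F_j\to\{x\cdot e<0\}$ with convergence of perimeter measures. Let $Y=(V\cap e^\perp)\times C(N)$. By Allard's theorem, over compact subsets of $B_{1/2}\cap\Reg Y$ the boundary $\partial F_j$ is the graph of a function $u_j$ with $u_j\to0$ in $C^1$. Since $H_j/\sigma_j\to0$, a subsequence of $u_j/\sigma_j$ converges locally uniformly to a harmonic function $u$ with $|u|\le2$. Take $a,b$ from Lemma \ref{harm} and put
$$f_j(x)=|x\cdot e-\sigma_j(b+a\cdot x)|.$$
The functions $f_j/\sigma_j$ are bounded on $\partial F_j\cap B_{1/2}$, and perimeter does not concentrate on $V$. Hence, for large $j$,
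\begin{equation}\label{L1}
\int_{\partial F_j\cap B_{6\tau}}f_j\le C\sigma_j\tau^{n+\kappa}.
\end{equation}

We now make this estimate pointwise. The function $f_j$ is the absolute value of an affine function with gradient in $V$, so $\Delta f_j\ge-2H_j$ weakly on $\partial F_j$. This holds across $V$, because flows in directions of $V$ preserve $X_j$. Let $z\in(\partial F_j\cap B_{2\tau})\setminus V$, let $q$ be its projection to $V$, and put $r=|z-q|$. We use the mean value inequality \cite[\S\S17--18]{Simon83} twice. It applies in $B_{r/2}(z)$, where $\partial F_j$ has Euclidean mean curvature at most $C/r$. It also applies on balls centered at $q$, since $x-q$ is tangent to $X_j$ and only the mean curvature in $X_j$ enters. Thus
\begin{align*}
f_j(z)&\le Cr^{-n}\int_{\partial F_j\cap B_{2r}(q)}f_j+CH_j\\
&\le C\tau^{-n}\int_{\partial F_j\cap B_{4\tau}(q)}f_j+CH_j\le C_2\sigma_j\tau^\kappa,
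\end{align*}
by \eqref{L1}, with $C_2$ independent of $\tau$ and of the sequence.

The set $\{f_j>C_2\sigma_j\tau^\kappa\}\cap B_{2\tau}\cap\Reg X_j$ has two components, and neither meets $\partial F_j$. The lower one lies in $F_j$, and the upper one in its complement. By \eqref{close}, the same holds for $E_j$ up to an error $C\sigma_j^2$. Since $0\in\partial E_j$, we get $|b|\le C_2\tau^\kappa$. If $\tau$ was chosen with $C_2\tau^{\kappa-1}\le\frac18$, the conclusion holds for large $j$ with $e'$ parallel to $e-\sigma_ja$. This is a contradiction.
\end{proof}

\begin{prop}\label{epsreg}
There are $\varepsilon,\beta>0$, independent of $E$, as follows. Let $p\in T$ and $\rho\le\varepsilon R_p$, and let $E$ be $(\varepsilon,e)$-flat in $B_\rho(p)$ with $e\in V_p$. Then $\Sigma\cap T\cap B_{\rho/8}(p)$ is an $m$-dimensional $C^{1,\beta}$ submanifold of measure at most $C\rho^m$. At each of its points $q$ there is $e_q\in V_q$ such that $E$ is $(C(r/\rho)^\beta,e_q)$-flat in $B_r(q)$ for all $r\le\rho/2$.
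\end{prop}

\begin{proof}
Define $\beta<\alpha$ by $\tau^\beta=\frac12$, and fix a small $\sigma\le\sigma_0$. If $\varepsilon$ is small enough, Lemma \ref{decay} applies in $B_{\rho/2}(q)$ for every $q\in\Sigma\cap T\cap B_{\rho/2}(p)$. It can be iterated because $\tau^\alpha\le2^{-4n-4}$. By \eqref{tilt}, the directions converge to a vector $e_q$ with $|e_q-e|\le C\sigma$, and $E$ is $(C\sigma(r/\rho)^\beta,e_q)$-flat in $B_r(q)$. For two such points at distance $d$, flatness and \eqref{tilt} give
$$|(q'-q)\cdot e_q|\le C\sigma d\,(d/\rho)^\beta,\qquad|e_q-e_{q'}|\le C\sigma(d/\rho)^\beta.$$

View $T$ as a $C^{1,\alpha}$ graph over $V_p$ with small gradient. Consider a curve in $T\cap B_{\rho/2}(p)$ which lies over a line parallel to $e$ and meets $B_{\rho/4}(p)$. It runs from the interior of $E$ to the exterior, so it meets $\Sigma$. By the first inequality it does so exactly once. Thus $\Sigma\cap T$ is a Lipschitz graph over a domain in $V_p\cap e^\perp$, and the two inequalities show that this graph is $C^{1,\beta}$.
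\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The space $\RR\times C(N)$ is H\"older stratified, with translations as charts. By (F1) and Theorem \ref{three}, a blow-down of $E$ is $\{\pm t<0\}$. Hence $E$ is $(\varepsilon,\pm\partial_t)$-flat in balls $B_{\rho_j}$ with $\rho_j\to\infty$, and $\Sigma$ contains a point $q$ of the axis. Apply Proposition \ref{epsreg} to rescalings of $E$. For each fixed $r$, it shows that $E$ has flatness $C(r/\rho_j)^\beta$ in $B_r(q)$. Now let $j\to\infty$.
\end{proof}

\subsection{Measure Estimates}
We bound the measure of $\Sigma\cap T$ first away from $S_{n-3}$, and then near $T'$.

\begin{lemma}\label{top}
There is $\delta>0$ such that $\HH^m(\Sigma\cap T\cap B_\rho(p))\le2\rho^m/\delta$ for all $p\in\Sigma\cap T$ and $\rho\le\delta R_p$.
\end{lemma}

\begin{proof}
We claim that for small $\delta$, the set $\Sigma\cap T\cap B_\rho(p)$ is covered by a set of measure at most $\rho^m/\delta$ together with finitely many balls, centered at its own points, whose radii satisfy $\sum\rho_i^m\le2^{-m-1}\rho^m$. For $m=0$ this means that there are no balls. Since $\rho_i\le\rho/2$, the claim applies again to each new ball. Iterating and summing a geometric series then proves the lemma.

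Suppose the claim fails for $\delta_j\to0$ at $p_j,\rho_j$. The sets $\rho_j^{-1}\Phi_{p_j}^{-1}(E)$ subconverge to a minimizer $F$ in some $V\times C(N)\in\mathcal X_{n-2}$. Let $A=\partial F\cap V\cap\overline{B_1}$. By Theorem \ref{main1}(2), outside an $\HH^m$-null set each $q\in A$ has a ball $B_{2r}(q)$ in which $F$ is $(\varepsilon/4,e)$-flat for some $e\in V$. By Lemma \ref{cpt} and Proposition \ref{epsreg}, the measure of $\eta_{p_j,\rho_j}(\Sigma\cap T)$ in $B_{r/10}(q)$ is then bounded as $j\to\infty$.

Cover the null set by open balls with an arbitrarily small sum of $m$-th powers of radii. Finitely many balls of the two kinds cover $A$. For large $j$ they also cover $\eta_{p_j,\rho_j}(\Sigma\cap T)\cap B_1$. After doubling and recentering the balls of the second kind, we obtain the claim for large $j$, a contradiction.
\end{proof}

\begin{lemma}\label{next}
There are $c',C>0$ such that $\HH^m(\Sigma\cap\Sing M\cap B_{c'R_p}(p))\le CR_p^m$ for all $p\in T'$.
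\end{lemma}

\begin{proof}
For $q\in T'$ put $v(r)=P(\Phi_q^{-1}(E),B_r)$. Comparison with the cone over the slice by $\partial B_r$ gives
$$v(r)\le\big(1+C(r/R_q)^\alpha\big)\frac rn\,v'(r)\qquad\text{for almost every }r<R_q/4.$$
So $\theta_q(r)=e^{C(r/R_q)^\alpha}r^{-n}v(r)$ is nondecreasing for a suitable $C$. It is bounded by \eqref{upper}. By \eqref{chart}, the ratio $\vartheta(q,r)=r^{-n}P(E,B_r(q))$ satisfies
\begin{equation}\label{mono}
\theta_q(r/2)-C(r/R_q)^\alpha\le\vartheta(q,r)\le\theta_q(2r)+C(r/R_q)^\alpha,\qquad r<R_q/8.
\end{equation}
For small $\delta$, put $D(q,\rho)=|\vartheta(q,\rho/\delta)-\vartheta(q,\delta\rho)|$. Telescoping \eqref{mono} yields
\begin{equation}\label{sum}
\sum_{\rho=2^{-i}\le\delta^2R_q}D(q,\rho)\le C(\delta).
\end{equation}
Each crossing of $T$ near $T'$ uses up a definite part of this sum.

\begin{claim}
If $\delta$ is small, the following holds. Let $z\in\Sigma\cap T$, and let $y\in T'$ be a nearest point of $S_{n-3}$ to $z$. If $\rho\le|z-y|\le2\rho$ and $\rho\le\delta^2R_y$, then
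$$\int_{T'\cap B_\rho(y)}D(q,\rho)\,d\HH^m(q)\ge\delta\rho^m.$$
\end{claim}

Suppose this fails for $\delta_j\to0$. The sets $\rho_j^{-1}\Phi_{y_j}^{-1}(E)$ subconverge to a minimizer $F$ in a cone $X\in\mathcal X_{n-3}$ with spine $V$. The rescaled points $z_j$ subconverge to some $z\in(\partial F\cap\Sing X)\setminus V$. By Chebyshev's inequality, every point of $V\cap B_1$ is a limit of rescaled points $q_j\in T'$ with $D(q_j,\rho_j)\to0$. By \eqref{mono}, the density ratio of $F$ about each such point is constant. So $F$ is a cone about all of them, and is therefore invariant under $V$. By (F2), a conical tangent pair at $z$ is invariant under $V+\RR z$, which has dimension $n-2$. Since $z\in\Sing X$ and $X$ has no edges, this contradicts Theorem \ref{two}. The claim is proved.

Fix such a $\delta$, and put $c'=\delta^2/4$ and $R=R_p$. For dyadic $\rho$, let $A_\rho$ be the set of $z\in\Sigma\cap T\cap B_{c'R}(p)$ with $\rho\le\dist(z,S_{n-3})\le2\rho$. Choose a maximal $\rho$-separated subset of $A_\rho$, with $k_\rho$ elements. Since $R_z$ is comparable to $\rho$ on $A_\rho$, Lemma \ref{top} gives $\HH^m(A_\rho)\le Ck_\rho\rho^m$. The corresponding balls $B_\rho(y)$ have bounded overlap, so the claim gives
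$$\HH^m(A_\rho)\le C\int_{T'\cap B_{3c'R}(p)}D(q,\rho)\,d\HH^m(q).$$
Sum over $\rho\le c'R$, and use \eqref{sum} together with $\HH^m(T'\cap B_{3c'R}(p))\le CR^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $G$ be the set of $p\in\Sigma\cap T$ having a tangent pair $(X_p,\{x\cdot e<0\})$ with $e\in V_p$. By Proposition \ref{epsreg}, $G$ is relatively open in $\Sigma\cap T$, is a $C^{1,\beta}$ manifold of dimension $m$, and has unique tangent pairs. Put
$$Z=\big((\Sigma\cap T)\setminus G\big)\cup(\Sigma\cap S_{n-4})\cup(\Sing\Sigma\cap\Reg M).$$
Then $\dim_HZ\le n-4$, by Theorem \ref{main1}(2), Definition \ref{holder}(1) and Federer's theorem. Since $T'$ is an $m$-dimensional $C^1$ manifold, $\Sing\Sigma$ is countably $m$-rectifiable.

It remains to bound the measure of $\Sigma\cap\Sing M\setminus S_{n-4}$ in a compact set. Consider the points $z$ of this set with $\rho\le\min\{1,\dist(z,S_{n-4})\}\le2\rho$. For a small fixed $c''$, the set $\Sigma\cap\Sing M$ has measure at most $C\rho^m$ in $B_{c''\rho}(z)$. This follows from Lemma \ref{next} if $\dist(z,T')$ is a sufficiently small multiple of $\rho$, and from Lemma \ref{top} otherwise. By Definition \ref{holder}(1), these points are covered by $C\rho^{-m+1/2}$ such balls. Their measure is thus at most $C\rho^{1/2}$, which is summable over dyadic $\rho\le1$.
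\end{proof}

\section{Examples Without a Rate}

We now construct Example \ref{main4}. Each space below is bi-Lipschitz to Euclidean space. So it is orientable and satisfies the volume, doubling and Poincar\'e conditions of \cite[Definition 2.1]{Wang}. The remaining conditions, including (6a), follow from the descriptions of the tangent cones.

\subsection{Infinite Measure}
By (F3), it suffices to treat $n=3$ and take products with $\RR^{n-3}$. We use a cross section with a thin neck, whose narrowest place moves back and forth across a conical point as the scale decreases.

Choose a smooth family of functions $h_\tau$ on $[-5,5]$, for $|\tau|\le1$, with these properties:
\begin{itemize}
\item $h_\tau>0$ on $(-5,5)$, and $h_\tau(s)=5-|s|$ near the ends;
\item $h_\tau'(s)$ has the sign of $s-\tau$ on $[-4,4]$;
\item $h_\tau(s)$ is independent of $\tau$ for $s=0$ and for $|s|\ge2$.
\end{itemize}
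Let $\xi:[-5,5]\to S^2$ be an embedded arc of unit speed. Put $f=\epsilon h_\tau$ and
$$\iota_\tau(s,\omega)=\big(f(s)\,\omega,\sqrt{1-f(s)^2}\,\xi(s)\big)\in S^5,\qquad\omega\in S^2.$$
The image is a 3-sphere with two conical points. Its metric is $d\sigma^2+f^2g_{S^2}$, where $d\sigma=(1+O(\epsilon^2))\,ds$.

We add a third conical point at $z_0=(0,\omega_0)$. Let $d$ be the distance from $z_0$ in this metric. Let $\psi=d\,\chi(d)$, where $\chi$ is a cut-off function with small support, equal to 1 near 0. For $b\ge0$ put
$$\iota^b_\tau=\big(\cos(b\psi)\,\iota_\tau,\ \sin(b\psi)\big)\in S^6,$$
and let $X^b_\tau$ be the cone over its image. Fix $\epsilon$ small. For small $b>0$, all the cones $X_\tau^b$ have positive scalar curvature (see the Appendix). They have three singular rays, which do not depend on $\tau$. Along these rays, the tangent cones have the form $\RR\times C(S^2(\lambda))$, where $S^2(\lambda)$ is a round sphere of radius $\lambda<1$. Let $l$ be the open ray through $z_0$.

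\begin{claim}
For small $b$, let $F\subseteq X^b_{\pm1}$ be a minimizing cone with
\begin{equation}\label{trap}
\{s<-2\}\subseteq F\subseteq\{s<2\}.
\end{equation}
Then $l$ lies in the interior of $F$ if $\tau=1$, and in the exterior if $\tau=-1$.
\end{claim}

For $b=0$, the cross section of $\partial F$ is a closed smooth minimal surface in $\{|s|\le2\}$. By the sign of $f'$ and the maximum principle, $\max s\le\tau\le\min s$ on it. So $F=\{s<\tau\}$, and the claim holds. The natural map $X^0_\tau\to X^b_\tau$ is $(1+O(b))$-bi-Lipschitz. Hence the claim for small $b$ follows from Lemma \ref{cpt}, applied in $X^0_{\pm1}$.

Fix such a $b>0$. Choose a smooth function $\tau:\RR\to[-1,1]$ with $|\tau'|\le1$ and $\tau'\to0$ at $-\infty$, which takes each of the values $\pm1$ on arbitrarily long intervals tending to $-\infty$. Define
$$M=\{0\}\cup\{r\,\iota^b_{\tau(\log r)}(s,\omega):r>0\}.$$
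Its singular set consists of the three rays, and its tangent cones along them are as above. Its tangent cones at $0$ are the $X^b_\tau$. The convergence is $C^1$ away from the singular sets. So $M\in\mathcal F_3$ and (6a) holds.

Let $E$ minimize perimeter among sets equal to $\{s<0\}$ outside $B_1$. We show that $E$ satisfies \eqref{trap}. On $\{s\ge2\}$ the metric of $M$ is exactly conical. Measure $\sigma$ from $s=2$, put $\zeta=\min\{\sigma,\pi/2\}$, and consider the unit vector field
$$\Xi=\cos\zeta\;r^{-1}\partial_\sigma+\sin\zeta\;\partial_r.$$
It is normal to $\{s=2\}$. Since $f_\sigma>0$ for $0\le\sigma\le\pi/2$,
$$r\operatorname{div}\Xi=(3-\zeta')\sin\zeta+2f^{-1}f_\sigma\cos\zeta>0.$$
By the divergence theorem, removing the bounded set $E\cap\{s>2\}$ lowers the perimeter by at least the integral of $\operatorname{div}\Xi$ over it. So this set is null. The other inclusion is proved in the same way.

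Blow up at scales in the middle of the long intervals, and then once more at the origin. For each sign we obtain a conical tangent pair $(X^b_{\pm1},F)$ of $(M,E)$ at $0$ which satisfies \eqref{trap}. By the claim and Lemma \ref{cpt}, the ray $l$ contains both interior and exterior points of $E$ arbitrarily close to $0$. Hence $\Sigma\cap l$ accumulates at $0$. By Theorem \ref{main1}(2), $\Sigma$ has a nonflat tangent cone $C(S^2(\lambda))$ at each point of $\Sigma\cap l$. This proves Example \ref{main4}(1).

\subsection{Failure of Rectifiability}
Consider the lacunary series
$$g(t)=\sum_{j\ge1}j^{-1/2}2^{-j}\sin(2^jt),\qquad s_k(t)=\sum_{j\le k}j^{-1/2}\cos(2^jt).$$
Applying Taylor's formula to the first $k$ terms gives
\begin{equation}\label{zyg}
|g(t+h)-g(t)-h\,s_k(t)|\le Ck^{-1/2}2^{-k},\qquad|h|\le2^{-k}.
\end{equation}
Let $\Lambda\subseteq\RR^2\subseteq\RR^4$ be the graph of $g$. By \eqref{zyg}, every blow-up of $\Lambda$ is a line.

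The curve $\Lambda$ is not countably 1-rectifiable. Otherwise $g$ would agree with a $C^1$ function on a set of positive measure, and by \eqref{zyg} the sums $s_k$ would converge at its density points. But a lacunary series whose coefficients are not square summable diverges almost everywhere \cite[Chapter V, \S6]{Zygmund}.

Let $d=\dist(\cdot,\Lambda)$. Let $\chi\ge0$ be smooth, equal to 1 near 0, and zero on $[\frac12,\infty)$. Define
$$D(x)=\int_{\RR^4\setminus\Lambda}\chi\Big(\frac{|x-y|}{d(y)}\Big)\,d(y)^{-3}\,dy.$$
On the support of the integrand, $d(y)$ is comparable to $d(x)$. So $D$ is comparable to $d$, is smooth off $\Lambda$, and satisfies $|\nabla^kD|\le C_kd^{1-k}$. The construction commutes with similarities. It is continuous under local Hausdorff convergence of $\Lambda$, with smooth convergence away from the limit set. For a line it gives a positive multiple of the distance.

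Hence the graph $M'\subseteq\RR^5$ of $D$ is a Lipschitz graph with singular set $\Lambda$. Every tangent cone at a point of $\Lambda$ is congruent to one fixed cone $\RR\times C(S^2(\lambda))$ with $\lambda<1$. For $n\ge4$, the space $M=M'\times\RR^{n-4}\times\RR$ lies in $\mathcal F_n$ and satisfies (6a). The slice $\Sigma=M'\times\RR^{n-4}\times\{0\}$ is calibrated, and its singular set is $\Lambda\times\RR^{n-4}$. If this set were countably $(n-3)$-rectifiable, almost all its fibers over $\RR^{n-4}$ would be countably 1-rectifiable. This proves Example \ref{main4}(2).

\section*{Appendix}

We verify the curvature statement used in Section 6.1. The cone over a 3-manifold has positive scalar curvature exactly when the 3-manifold has $\Scal>6$. For the metric $g=d\sigma^2+f^2g_{S^2}$ with $f=\epsilon h_\tau$,
$$\Scal_g=\frac{2-2f_\sigma^2-4ff_{\sigma\sigma}}{f^2}=\frac{2-O(\epsilon^2)}{f^2}>7$$
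when $\epsilon$ is small.

The map $\iota^b_\tau$ induces the metric $g^b=\cos^2(b\psi)\,g+b^2d\psi^2$. This equals $g$ outside the support of $\psi$, and converges smoothly to $g$ away from $z_0$ as $b\to0$. Near $z_0$, use polar coordinates $g=d\rho^2+g_\rho$, so that
$$g^b=A^2d\rho^2+B^2g_\rho,\qquad B=\cos(b\rho),\quad A^2=B^2+b^2.$$
The $g$-spheres have shape operator $S_0=\rho^{-1}\mathrm{Id}+O(\rho)$. For $g^b$ they have shape operator $S=A^{-1}(S_0+B^{-1}B'\,\mathrm{Id})$. Since $A',B'=O(b^2\rho)$, the Gauss and Riccati equations give
\begin{align*}
\Scal_{g^b}&=B^{-2}\Scal_{g_\rho}-2A^{-1}\partial_\rho\tr S-(\tr S)^2-|S|^2\\
&=\Scal_g+\frac{2b^2}{(1+b^2)\rho^2}+O(b^2).
\end{align*}
The estimates are uniform in $\tau$. Hence $\Scal_{g^b}>6$ for small $b$.

\end{document}
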